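\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}

\numberwithin{equation}{section}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calH}{\mathcal{H}}
\DeclareMathOperator{\UBC}{UBC}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ev}{ev}

\title[The bounded Serre spectral sequence via slices]
{The Serre spectral sequence in \\ bounded cohomology via slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li, Moraschini, and Raptis associated to every Kan fibration a Serre spectral
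sequence in bounded cohomology with seminormed local coefficients. We give a
short proof of their theorem in full generality, including the isometric
description of the second page. The double complex is built from slices of the
base, and the only property of Kan fibrations that enters is the lifting of
homotopies.
\end{abstract}

\maketitle

\section{Introduction}

Serre's spectral sequence~\cite{Serre} approximates the cohomology of the total
space of a fibration by the cohomology of the base with coefficients in that of
the fiber. Two obstacles appear when one passes to bounded
cohomology~\cite{Gromov}: excision fails, and primitives chosen fiber by fiber
need not have a common bound. For group extensions, a spectral sequence of this
kind goes back to Noskov~\cite{Noskov} and Burger--Monod~\cite{BM}. The case of
an arbitrary Kan fibration is the main theorem of Li, Moraschini, and
Raptis~\cite[Theorem~1.1]{LMR}. The aim of this note is to give a simpler proof
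of that theorem:

\begin{thm}[Theorem~\ref{thm:main}]\label{thm:intro}
Consider a Kan fibration $f\colon X\to Y$ and a seminormed local coefficient
system~$\calA$ on~$X$. There exists a first-quadrant spectral sequence with
abutment $H^*_b(X;\calA)$ that admits an isometric isomorphism
\[
  E_2^{p,q}\cong H^p_b(Y;\calH^q_b(F;\calA))
\]
whenever one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the sets $Y_0,\dots,Y_{p+1}$ are finite;
\item $q=0$;
\item $Y$ is connected and some fiber~$F_y$ satisfies the uniform boundary
condition in degree~$q$ with coefficients in~$\calA$.
\end{enumerate}
\end{thm}

Neither $X$ nor~$Y$ has to be a Kan complex, and the coefficients are
seminormed modules over any normed ring.

The proof in~\cite{LMR}, the only one we are aware of, adapts Dress's
construction~\cite{Dress} from maps $\Delta^p\times\Delta^q\to X$. It computes
both spectral sequences of the resulting double complex, and for this it sets up
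a homotopy theory of simplicial sets with coefficients. Weak equivalences
between fibers are promoted to homotopy equivalences in that theory by means of
adjoint equivalences of $\infty$-groupoids, and the constants in the uniform
boundary condition are then estimated along these equivalences
\cite[Propositions~3.1, 3.2, 3.12 and Corollary~3.9]{LMR}.

None of this is needed here. We take bounded cochains on the sets
\[
  B_{p,q}=\{(x,w)\in X_q\times Y_{q+1+p}\mid
  \text{the front $q$-face of $w$ is $f(x)$}\}
\]
and make three observations.
\begin{enumerate}
\item The horizontal operators do not move~$x$, so they do not involve the
coefficients. Repeating the $q$-th vertex of~$w$ contracts the rows. This gives
the abutment.
\item A column is a disjoint union of pullbacks of~$X$ to slices of~$Y$. Each
slice contracts to a vertex, and lifting the contraction deforms the column onto
a disjoint union of fibers. This gives the first page.
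\item Over a connected base, any two fibers are the targets of trivial
fibrations with a common source. Trivial fibrations are closed under coproducts,
so all fibers can be replaced at once by copies of a single one. This gives
case~(iii), without transporting any constant.
\end{enumerate}
We import only textbook facts: the covering homotopy extension property, the
prism identity, and the basic properties of double complexes.

The sets~$B_{p,q}$ are classical. They are a pullback of Illusie's total
d\'ecalage of~$Y$, whose extra degeneracies are well known
\cite{Illusie,Stevenson}. For nerves of categories they form, up to duality, the
bisimplicial set in Quillen's proof of Theorems~A and~B
\cite[\S1]{Quillen} (see also~\cite[Section~4]{ERW}). For nerves of groups they
give the usual double complex of an extension (Remark~\ref{rem:groups}). Our
contribution is their use for Theorem~\ref{thm:intro}, together with~(3). We
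share with~\cite{LMR} the definitions, the elementary
Lemmas~\ref{lem:coproduct} and~\ref{lem:prism}, and the final passage from the
first page to the second; the proofs of these steps are included.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} fixes the notation and treats coproducts.
Section~\ref{sec:transport} compares the fibers of a Kan fibration. The spectral
sequence is constructed in Section~\ref{sec:ss}.

\section{Bounded cohomology of simplicial sets}\label{sec:prelim}

\subsection{Simplicial conventions}
Let $\sigma$ be an $n$-simplex and let $0\le i_0\le\dots\le i_k\le n$. We write
$\sigma[i_0,\dots,i_k]$ for the $k$-simplex obtained from~$\sigma$ by the
operator $j\mapsto i_j$, and $\sigma_i\coloneqq\sigma[i]$ for the $i$-th vertex.
Faces and degeneracies are denoted by $\partial_i$ and~$s_i$. The two ends of a
homotopy $H\colon Z\times\Delta^1\to W$ are $H_0$ and~$H_1$. We call
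$A\subset W$ a \emph{deformation retract} if there is a homotopy
$H\colon W\times\Delta^1\to W$ with $H_0=\id$ and $H_1(W)\subset A$ that
restricts to the projection on $A\times\Delta^1$.

Kan fibrations are stable under base change and have the \emph{covering homotopy
extension property} \cite[Proposition~I.4.2 and Corollary~I.4.3]{GJ}:
\begin{enumerate}[label=\textup{(CHEP)},leftmargin=*]
\item Let $E\to D$ be a Kan fibration, let $A\subset B$ be simplicial sets, and
let $\epsilon\in\{0,1\}$. Given $h\colon B\times\Delta^1\to D$, every lift
of~$h$ to~$E$ on $(B\times\{\epsilon\})\cup(A\times\Delta^1)$ extends to a lift
on $B\times\Delta^1$.
\end{enumerate}
A \emph{trivial fibration} is a map with the right lifting property for all
inclusions of simplicial sets. It is immediate from this definition that trivial
fibrations are closed under composition, base change, and coproducts.

\subsection{Bounded cochains}
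Fix a normed ring~$R$. All modules are $R$-modules. Submodules and quotients of
seminormed modules carry the restricted and the quotient seminorm, respectively.

A \emph{seminormed local coefficient system}~$\calA$ on a simplicial set~$Z$,
or \emph{coefficient system} for short, is a functor from the fundamental
groupoid of~$Z$ to seminormed modules and seminorm non-increasing linear maps.
Equivalently, it consists of seminormed modules $\calA(z)$ for $z\in Z_0$ and
isometric isomorphisms $\calA(e)\colon\calA(e_0)\to\calA(e_1)$ for $e\in Z_1$
such that
\begin{equation}\label{eq:relation}
  \calA(\sigma[1,2])\circ\calA(\sigma[0,1])=\calA(\sigma[0,2])
  \qquad\text{for all }\sigma\in Z_2.
\end{equation}
In particular, degenerate edges act as the identity. Isomorphisms of coefficient
systems are isometric. When a simplicial set comes with an evident map to~$Z$,
we keep the letter~$\calA$ for the pulled back system.

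The module $C^n_b(Z;\calA)$ consists of the functions
$\sigma\mapsto\varphi(\sigma)\in\calA(\sigma_0)$ on~$Z_n$ for which
$\|\varphi\|\coloneqq\sup_\sigma\|\varphi(\sigma)\|$ is finite. The differential
is
\begin{equation}\label{eq:delta}
  (\delta\varphi)(\sigma)=\calA(\sigma[0,1])^{-1}\varphi(\partial_0\sigma)
  +\sum_{i=1}^{n+1}(-1)^i\varphi(\partial_i\sigma),
\end{equation}
and the cohomology is $H^*_b(Z;\calA)$. Pullback along a simplicial map does not
increase seminorms. An isomorphism of coefficient systems induces an isometric
isomorphism of cochain complexes, which we denote by the same letter.

Following Matsumoto--Morita~\cite{MM}, the pair $(Z;\calA)$ satisfies the
\emph{uniform boundary condition} $\UBC^q$ if there is $\kappa\ge0$ such that
every $\varphi\in\delta C^{q-1}_b(Z;\calA)$ has a primitive of seminorm at most
$\kappa\|\varphi\|$.

\subsection{Bounded cohomology of coproducts}
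For seminormed modules~$M_i$, let $\prod^b_i M_i$ be the module of bounded
families, with the supremum seminorm. If $\calA$ is a coefficient system on
$Z=\coprod_{i\in I}Z_i$, then $C^q_b(Z;\calA)=\prod^b_i C^q_b(Z_i;\calA)$.
Restriction to the summands defines a seminorm non-increasing map
\[
  \Phi\colon H^q_b(Z;\calA)\to\sideset{}{^b}\prod_{i\in I}H^q_b(Z_i;\calA).
\]

\begin{lemma}[cf.~{\cite[Section~2.4]{LMR}}, {\cite[Theorem~A.15]{LLM}}]
\label{lem:coproduct}
The map~$\Phi$ is surjective, and it is isometric if it is injective. It is
injective if $I$ is finite, if $q=0$, or if all $(Z_i;\calA)$ are copies of one
pair satisfying $\UBC^q$.
\end{lemma}

\begin{proof}
Given a bounded family $(a_i)_i$ of classes and $\varepsilon>0$, represent
each~$a_i$ by a cocycle of seminorm at most $\|a_i\|+\varepsilon$. This produces
a preimage of seminorm at most $\sup_i\|a_i\|+\varepsilon$, which proves the
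first assertion.

A class in the kernel is represented by a bounded family
$\varphi=(\delta\psi_i)_i$, and it vanishes if the family $(\psi_i)_i$ can be
chosen bounded. This is automatic if $I$ is finite or $q=0$. In the last case we
can arrange that $\|\psi_i\|\le\kappa\|\varphi\|$ for all~$i$.
\end{proof}

\section{Homotopies and transport between fibers}\label{sec:transport}

\subsection{Deformation retracts and trivial fibrations}
Let $H\colon Z\times\Delta^1\to W$ be a homotopy and let $\calA$ be a
coefficient system on~$W$. The maps $\calA(H(z,-))^{-1}$, for $z\in Z_0$, form
an isomorphism of coefficient systems
\[
  t_H\colon H_1^*\calA\to H_0^*\calA.
\]
Naturality follows by applying~\eqref{eq:relation} to the two triangles of
$\Delta^1\times\Delta^1$.

\begin{lemma}[cf.~{\cite[Lemma~3.4]{LMR}}]\label{lem:prism}
We have $H_0^*=t_H\circ H_1^*$ on $H^*_b(W;\calA)$.
\end{lemma}

\begin{proof}
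For $z\in Z_n$ put $H_z=H\circ(z\times\id)\colon\Delta^n\times\Delta^1\to W$.
For $\varphi\in C^{n+1}_b(W;\calA)$ define
\[
  (P\varphi)(z)=\sum_{j=0}^n(-1)^j\,
  \varphi\bigl(H_z[(0,0),\dots,(j,0),(j,1),\dots,(n,1)]\bigr).
\]
All $n+1$ terms lie in $\calA(H_0(z_0))$, so
$P\varphi\in C^n_b(Z;H_0^*\calA)$. We claim that
$P\delta+\delta P=t_HH_1^*-H_0^*$. At a given simplex~$z$, this can be checked
after pulling back along~$H_z$. The poset $[n]\times[1]$ has a least element,
and transport from it identifies $H_z^*\calA$ with a constant system. The claim
then becomes the usual prism identity
\cite[proof of Theorem~2.10]{Hatcher}.
\end{proof}

\begin{cor}\label{cor:invariance}
Let $g\colon Z\to W$ be the inclusion of a deformation retract or a trivial
fibration. Then $g^*\colon H^*_b(W;\calA)\to H^*_b(Z;g^*\calA)$ is an isometric
isomorphism for every coefficient system~$\calA$ on~$W$.
\end{cor}

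\begin{proof}
In the first case, let $H$ be the deformation and write $H_1=g\circ r$. Then
$(t_Hr^*)g^*=\id$ by Lemma~\ref{lem:prism}. Also $g^*(t_Hr^*)=\id$, because
$rg=\id$ and $t_H$ is the identity over~$Z$. Neither $g^*$ nor $t_Hr^*$
increases seminorms, so both are isometric.

In the second case, $g$ has a section~$s$. Consider the lift of
$g\circ\pr_1\colon Z\times\Delta^1\to W$ given by $\id$ on $Z\times\{0\}$, by
$sg$ on $Z\times\{1\}$, and by the projection on $s(W)\times\Delta^1$. It
extends to $Z\times\Delta^1$, so $s(W)$ is a deformation retract of~$Z$. Hence
$s^*$ is an isometric isomorphism, and $s^*g^*=\id$.
\end{proof}

\begin{defi}[Correspondence]
A \emph{correspondence} between two pairs $(Z;\calA)$ and $(Z';\calA')$ consists
of trivial fibrations $Z\xleftarrow{g}W\xrightarrow{g'}Z'$ and an isomorphism
$t\colon g'^*\calA'\to g^*\calA$. By Corollary~\ref{cor:invariance}, it induces
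an isometric isomorphism
\[
  (g^*)^{-1}\,t\,g'^*\colon H^*_b(Z';\calA')\to H^*_b(Z;\calA).
\]
\end{defi}

\subsection{Local coefficient system of the fibers}
For the rest of this section, $f\colon X\to Y$ is a Kan fibration and $\calA$ is
a coefficient system on~$X$. The fiber over $y\in Y_0$ is denoted by~$F_y$.

For an edge $e\in Y_1$, let $F_e$ be the simplicial set whose $n$-simplices are
the maps $\Delta^n\times\Delta^1\to X$ lying over $e\circ\pr_2$. The evaluation
homotopy $\ev\colon F_e\times\Delta^1\to X$ has ends
$\ev_\epsilon\colon F_e\to F_{e_\epsilon}$. A lifting problem for
$\ev_\epsilon$ against an inclusion $A\subset B$ is precisely a lifting problem
as in (CHEP), with $h=e\circ\pr_2$. So $\ev_0$ and~$\ev_1$ are trivial
fibrations, and $(\ev_0,\ev_1,t_{\ev})$ is a correspondence. It induces the
\emph{transport}
\[
  T_e\coloneqq(\ev_0^*)^{-1}\,t_{\ev}\,\ev_1^*\colon
  H^q_b(F_{e_1};\calA)\to H^q_b(F_{e_0};\calA).
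\]

\begin{lemma}\label{lem:fibers}
Let $\lambda\colon D\to Y$ be a simplicial map. For $v\in D_0$, let
$j_v\colon F_{\lambda(v)}\to X\times_YD$ be the inclusion $x\mapsto(x,v)$ of the
fiber over~$v$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $c$ is an edge of~$D$ from $u$ to~$v$, then
$j_u^*=T_{\lambda(c)}\circ j_v^*$ on $H^q_b(X\times_YD;\calA)$.
\item If the vertex~$v$ is a deformation retract of~$D$, then $j_v$ is the
inclusion of a deformation retract.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The homotopy
$(\ev,c\circ\pr_2)\colon F_{\lambda(c)}\times\Delta^1\to X\times_YD$ has ends
$j_u\ev_0$ and $j_v\ev_1$. Lemma~\ref{lem:prism} gives
$\ev_0^*j_u^*=t_{\ev}\ev_1^*j_v^*$.

(ii) Let $g\colon E=X\times_YD\to D$ be the projection and let $h$ deform~$D$
to~$v$. By (CHEP), the map $h\circ(g\times\id)$ has a lift
$H\colon E\times\Delta^1\to E$ with $H_0=\id$ that is the projection on
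$g^{-1}(v)\times\Delta^1$. Since $h_1$ is constant at~$v$, the map~$H_1$ takes
values in $g^{-1}(v)$.
\end{proof}

Apply the lemma to a $2$-simplex $\tau\colon\Delta^2\to Y$. It gives
\[
  T_{\tau[0,1]}\,T_{\tau[1,2]}\,j_2^*=j_0^*=T_{\tau[0,2]}\,j_2^*.
\]
The last vertex is a deformation retract of~$\Delta^2$, so $j_2^*$ is an
isomorphism and can be cancelled. Thus
\[
  y\mapsto H^q_b(F_y;\calA),\qquad e\mapsto T_e^{-1}
\]
satisfies~\eqref{eq:relation} and defines a coefficient system
$\calH^q_b(F;\calA)$ on~$Y$. It is the system of~\cite[Section~3.3]{LMR}, which
is defined by the same diagram $F_{e_0}\leftarrow F_e\to F_{e_1}$.

\subsection{Families of fibers over a connected base}

\begin{prop}\label{prop:uniform}
Suppose that $Y$ is connected and that $(F_y;\calA)$ satisfies $\UBC^q$ for some
$y\in Y_0$. Then, for every family $(y_i)_{i\in I}$ of vertices of~$Y$, the
map~$\Phi$ associated to $\coprod_iF_{y_i}$ is injective in degree~$q$.
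\end{prop}

\begin{proof}
The existence of a correspondence is an equivalence relation on pairs. For
transitivity, replace $Z\leftarrow W\to Z'\leftarrow W'\to Z''$ by
$Z\leftarrow W\times_{Z'}W'\to Z''$, and compose the pullbacks of the two
isomorphisms of coefficients. Every edge of~$Y$ gives a correspondence between
the fibers over its ends. As $Y$ is connected, we can therefore choose a
correspondence between $(F_{y_i};\calA)$ and $(F_y;\calA)$ for each~$i$.

The coproduct of these is again a correspondence. It induces an isomorphism
\[
  H^q_b\Bigl(\coprod_{i\in I}F_{y_i};\calA\Bigr)\cong
  H^q_b\Bigl(\coprod_{i\in I}F_y;\calA\Bigr)
\]
that is compatible with restriction to the summands, and so matches the kernels
of the two maps~$\Phi$. On the right, this kernel is zero by
Lemma~\ref{lem:coproduct}.
\end{proof}

\section{Serre spectral sequence from slices}\label{sec:ss}

We can now prove the result stated in the introduction.

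\begin{thm}[Serre spectral sequence]\label{thm:main}
Consider a Kan fibration $f\colon X\to Y$ and a seminormed local coefficient
system~$\calA$ on~$X$. There exists a first-quadrant spectral sequence with
abutment $H^*_b(X;\calA)$ that admits an isometric isomorphism
\[
  E_2^{p,q}\cong H^p_b(Y;\calH^q_b(F;\calA))
\]
whenever one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the sets $Y_0,\dots,Y_{p+1}$ are finite;
\item $q=0$;
\item $Y$ is connected and $(F_y;\calA)$ satisfies $\UBC^q$ for some $y\in Y_0$.
\end{enumerate}
\end{thm}

\subsection{Double complex of a map}

\begin{defi}[Slices]
For $\tau\in Y_p$, the \emph{slice} $Y/\tau$ is the simplicial set with
\[
  (Y/\tau)_q=\{w\in Y_{q+1+p}\mid w[q+1,\dots,q+1+p]=\tau\},
\]
where the simplicial operators act on the first $q+1$ vertices. It maps to~$Y$
by $w\mapsto w[0,\dots,q]$. We put
\[
  X/\tau\coloneqq X\times_Y(Y/\tau),\qquad
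  B_p\coloneqq\coprod_{\tau\in Y_p}X/\tau.
\]
\end{defi}

Thus the $q$-simplices of~$B_p$ form the set
\[
  B_{p,q}=\{(x,w)\in X_q\times Y_{q+1+p}\mid w[0,\dots,q]=f(x)\}.
\]
We use this formula also for $p=-1$, where it gives $B_{-1}=X$. Deleting one of
the last $p+1$ vertices of~$w$ defines simplicial maps
\[
  \partial^h_i\colon B_p\to B_{p-1},\qquad
  (x,w)\mapsto(x,\partial_{q+1+i}w)\qquad(0\le i\le p).
\]
They satisfy the identities for face maps and commute with the projections
to~$X$. Pulling back~$\calA$ along these projections, we obtain
\[
  K^{p,q}\coloneqq C^q_b(B_p;\calA),\qquad
  d\coloneqq\sum_{i=0}^{p+1}(-1)^i(\partial_i^h)^*\colon K^{p,q}\to K^{p+1,q},
\]
with $d^2=0$ and $d\delta=\delta d$. Let $K$ be the double complex formed by the
terms with $p,q\ge0$, with total differential $d+(-1)^p\delta$.

Like any first-quadrant double complex, $K$ has a spectral sequence converging
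to $H^*(\Tot K)$ whose first page is the cohomology of the columns
\cite[Section~5.6]{Weibel}:
\[
  E_1^{p,q}=H^q_b(B_p;\calA),\qquad E_2^{p,q}=H^p(E_1^{\bullet,q},d).
\]
These modules carry their subquotient seminorms.

\subsection{Abutment}

\begin{lemma}\label{lem:rows}
The augmentation $C^\bullet_b(X;\calA)=K^{-1,\bullet}\to K^{0,\bullet}$ induces
an isomorphism $H^*_b(X;\calA)\cong H^*(\Tot K)$.
\end{lemma}

\begin{proof}
For $p\ge-1$, define $s\colon B_{p,q}\to B_{p+1,q}$ by $s(x,w)=(x,s_qw)$. The
simplicial identities give $\partial^h_0s=\id$ and
$\partial^h_is=s\partial^h_{i-1}$ for $i\ge1$. Since $s$ does not change~$x$,
precomposition with~$s$ is a map $s^*\colon K^{p+1,q}\to K^{p,q}$. It satisfies
$s^*d+ds^*=\id$ for $p\ge0$ and $s^*d=\id$ for $p=-1$. Hence every augmented row
\[
  0\to C^q_b(X;\calA)\to K^{0,q}\to K^{1,q}\to\cdots
\]
is exact. An augmentation of a first-quadrant double complex with exact
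augmented rows is a quasi-isomorphism to the total complex
\cite[Lemma~2.7.3]{Weibel}.
\end{proof}

\subsection{First and second page}
For $\tau\in Y_p$, the simplex $v_\tau\coloneqq s_0\tau$ is a vertex of $Y/\tau$
lying over~$\tau_0$. We write
$j_\tau\colon F_{\tau_0}\to X/\tau\subset B_p$ for the inclusion of the fiber
over~$v_\tau$.

\begin{lemma}\label{lem:columns}
The maps~$j_\tau$ embed $\coprod_{\tau\in Y_p}F_{\tau_0}$ in~$B_p$ as a
deformation retract.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:fibers}~(ii), it suffices to deform $Y/\tau$ to~$v_\tau$. For
$w\in(Y/\tau)_q$ and a $q$-simplex $\alpha\colon[q]\to[1]$ of~$\Delta^1$, put
\[
  h(w,\alpha)=w[k_0,\dots,k_q,q+1,\dots,q+1+p],\qquad
  k_i=\begin{cases} i&\text{if }\alpha(i)=0,\\ q+1&\text{if }\alpha(i)=1.
  \end{cases}
\]
This formula is natural in~$[q]$, so it defines a homotopy, and $h_0=\id$.
Moreover, $h_1(w)=s_0^{q+1}\tau$ is the degenerate $q$-simplex of $Y/\tau$
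at~$v_\tau$, and this simplex is fixed by $h(-,\alpha)$ for every~$\alpha$.
\end{proof}

By Lemma~\ref{lem:columns} and Corollary~\ref{cor:invariance}, the first map in
the composite
\begin{equation}\label{eq:Psi}
  \Psi^p\colon E_1^{p,q}\xrightarrow{\ \cong\ }
  H^q_b\Bigl(\coprod_{\tau\in Y_p}F_{\tau_0};\calA\Bigr)
  \xrightarrow{\ \Phi\ }
  \sideset{}{^b}\prod_{\tau\in Y_p}H^q_b(F_{\tau_0};\calA)
\end{equation}
is an isometric isomorphism. The target is $C^p_b(Y;\calH^q_b(F;\calA))$ by
definition, and $(\Psi^pa)(\tau)=j_\tau^*a$.

\begin{lemma}\label{lem:differential}
The maps~$\Psi^p$ form a cochain map
$(E_1^{\bullet,q},d)\to C^\bullet_b(Y;\calH^q_b(F;\calA))$.
\end{lemma}

\begin{proof}
Let $a\in E_1^{p,q}$ and $\tau\in Y_{p+1}$. The composite $\partial^h_ij_\tau$
is the inclusion of the fiber of $X/\partial_i\tau$ over the vertex
$\partial_{i+1}s_0\tau$ of $Y/\partial_i\tau$. For $i\ge1$, this vertex is
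$s_0\partial_i\tau$, so $\partial^h_ij_\tau=j_{\partial_i\tau}$. For $i=0$, it
is $\tau$ itself. Now $s_1\tau=\tau[0,1,1,2,\dots,p+1]$ is an edge of
$Y/\partial_0\tau$ from the vertex~$\tau$ to $v_{\partial_0\tau}$, and it lies
over $\tau[0,1]$. Lemma~\ref{lem:fibers}~(i) therefore gives
$(\partial^h_0j_\tau)^*a=T_{\tau[0,1]}\,j_{\partial_0\tau}^*a$. Summing over~$i$,
we find
\[
  (\Psi^{p+1}da)(\tau)=T_{\tau[0,1]}(\Psi^pa)(\partial_0\tau)
  +\sum_{i=1}^{p+1}(-1)^i(\Psi^pa)(\partial_i\tau).
\]
By~\eqref{eq:delta}, the right-hand side is $(\delta\Psi^pa)(\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The spectral sequence of~$K$ converges to $H^*_b(X;\calA)$ by
Lemma~\ref{lem:rows}. By~\eqref{eq:Psi} and Lemma~\ref{lem:coproduct}, every
$\Psi^k$ is surjective, and it is an isometric isomorphism as soon as the
corresponding map~$\Phi$ is injective. This injectivity holds for $k=p$ and
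$k=p+1$: in cases (i) and~(ii) by Lemma~\ref{lem:coproduct}, and in case~(iii)
by Proposition~\ref{prop:uniform}. By Lemma~\ref{lem:differential}, the
map~$\Psi^p$ thus restricts to an isometric isomorphism on $p$-cocycles. It
carries the coboundaries onto the coboundaries, because $\Psi^{p-1}$ is
surjective. Passing to quotients gives an isometric isomorphism
$E_2^{p,q}\cong H^p_b(Y;\calH^q_b(F;\calA))$.
\end{proof}

\begin{rem}[Naturality]
No choices enter the definition of~$K$. A commutative square from~$f$ to
$f'\colon X'\to Y'$, with components $g\colon X\to X'$ and $h\colon Y\to Y'$,
acts by $(x,w)\mapsto(g(x),h(w))$. Together with a morphism
$g^*\calA'\to\calA$, it induces a map of spectral sequences. In particular,
replacing the seminorms on~$\calA$ by zero gives a comparison map to the
corresponding spectral sequence in ordinary cohomology. We have not compared the
higher differentials with those of~\cite{LMR}, as the theorem does not call for
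this.
\end{rem}

\begin{rem}[Group extensions]\label{rem:groups}
Let $f$ be the nerve of a surjective homomorphism $\Gamma\to Q$, and let $\calA$
correspond to a seminormed $\Gamma$-module~$A$. Then $B_{p,q}$ is the quotient
of $\Gamma^{q+1}\times Q^{p+1}$ by the diagonal action of~$\Gamma$, and
\[
  K^{p,q}\cong\ell^\infty(\Gamma^{q+1}\times Q^{p+1},A)^\Gamma.
\]
This is the bounded version of the double complex behind the
Lyndon--Hochschild--Serre spectral sequence (cf.~\cite{Noskov,BM}).
\end{rem}

\end{document}
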